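# A short proof that NCSym and NCQSym are free and cofree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergeron and Zabrocki proved that the Hopf algebras of symmetric and quasisymmetric functions in noncommuting variables are free and cofree, with explicit generators. We prove the whole theorem directly from the defining product formulas. Three of its four assertions follow from one observation: a place where a set partition or set composition splits is still such a place after restriction. The fourth also needs a short reflection argument about shuffles of two words.

## 1. The theorem

An *object of size* $n$ is a set partition or a set composition (ordered set partition) of $[n]=\{1,\dots,n\}$. We treat the two kinds in parallel. For $S\subseteq[n]$, the *restriction* $t|_S$ is obtained by intersecting the blocks of $t$ with $S$, discarding empty blocks, and relabelling $S$ increasingly by $1,\dots,|S|$. Call $S$ *open* in $t$ if it is

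- a union of blocks, when $t$ is a partition;
- the union of the first $j$ blocks for some $j\ge0$, when $t$ is a composition.

Let $K$ be a commutative ring. The Hopf algebra NCSym has a basis $m_t$ indexed by set partitions, and its graded dual $\mathrm{NCSym}^*$ has the dual basis $w_t$. For $x,y$ of sizes $k,n-k$, the products are

$$
m_xm_y=\sum_{\substack{(t,S):\ S=[k]\\ t|_S=x,\ t|_{S^c}=y}} m_t,
\qquad\qquad
w_xw_y=\sum_{\substack{(t,S):\ S\text{ open in }t\\ t|_S=x,\ t|_{S^c}=y}} w_t, \tag{1}
$$

where $t$ has size $n$ and $S^c=[n]\setminus S$. The same formulas for set compositions define NCQSym, with basis $M_t$, and $\mathrm{NCQSym}^*$, with basis $W_t$. These are the definitions of [BZ].

Write $xy$ for the object whose blocks are those of $x$, followed by those of $y$ shifted by $k$. This is $x|y$ in [BZ]. A *cut* of $t$ is a number $c\in\{0,\dots,n\}$ such that $[c]$ is open. Equivalently, $t=xy$ with $x$ of size $c$. The cuts divide $[n]$ into intervals, the *segments* of $t$. An *atom* is an object with exactly one segment.

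The segments of $xy$ are those of $x$ followed by the shifted segments of $y$. So every object is uniquely a product of atoms, namely its restrictions to its segments. **We identify objects with words in the alphabet of atoms.** The *length* $\lambda(t)$ is the number of atoms in $t$.

Given a total order on the atoms, order words lexicographically, a proper prefix being smaller. A nonempty word is *Lyndon* if it is its own least nonempty suffix. (Remark 1 checks that this agrees with the definition by rotations.)

**Theorem.**

**(A)** *The algebras* NCSym, NCQSym *and* $\mathrm{NCQSym}^*$ *are free associative algebras on the elements $m_a$, $M_a$ and $W_a$ respectively, where $a$ runs over the atoms.*

**(B)** *If $\mathbb Q\subseteq K$, then for every total order on the atoms, $\mathrm{NCSym}^*$ is the free commutative algebra on the $w_z$ with $z$ Lyndon.*

**(C)** *In* (A) *one may instead use the generators of* [BZ]: *$p_a$ or $q_a$ in place of $m_a$, $Q_a$ in place of $M_a$, and $V_a$ in place of $W_a$.*

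The elements in (C) are recalled in Section 5. As in [BZ], *cofree* means that the graded dual is free. For the cocommutative NCSym, it means that the dual is free commutative. Thus both Hopf algebras are free and cofree.

## 2. Earlier proofs, and what is new

Freeness of NCSym is due to Wolf [W]. The shortest earlier proof I know uses the rule $p_xp_y=p_{xy}$ of [BHRZ]. Bergeron and Zabrocki [BZ] proved the full theorem in characteristic zero by four separate arguments.

| Assertion | Ingredients in [BZ] | Here |
|---|---|---|
| NCSym is free | the basis $p$ and its product rule | Lemma 1 |
| NCQSym is free | a poset, the basis $Q$, its product rule, lexicographic triangularity | Lemma 1 |
| NCQSym is cofree | another poset, the basis $V$, its product rule | Lemma 1 |
| NCSym is cofree | counting atoms, Radford's theorem on shuffle algebras | Lemmas 1 and 2 |

There are several other routes to parts of the theorem.

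- Novelli and Thibon [NT] deduce that NCQSym is free and cofree from Foissy's theory of bidendriform bialgebras [F]. They also construct multiplicative bases from the pseudo-permutohedron.
- The primitives of NCSym are described in [HNT], using the Eulerian idempotent and the Milnor–Moore theorem, and explicitly in [LM]. The Hopf–Leray theorem shows that $\mathrm{NCSym}^*$ is polynomial in characteristic zero, but does not identify the generators.
- Aguiar and Mahajan [AM1] give a geometric treatment. General freeness theorems for Hopf monoids appear in [L] and [AM2], the latter using Loday–Ronco rigidity.
- Yu and Zhou [YZ] show that Hopf subalgebras of free connected graded Hopf algebras are free. This applies to $\mathrm{NCSym}\subseteq\mathrm{NCQSym}$. They use Cohn's weak algorithm and a relative PBW theorem.

The contribution of this note is the proof, which makes two simplifications.

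1. Bergeron and Zabrocki count atoms only in $\mathrm{NCSym}^*$. Their inequality holds for an *arbitrary* subset $S$ and for both kinds of object (Lemma 1). In this form it proves all of (A) at once, over any commutative ring, with no poset, change of basis or lexicographic order.
2. For (B), we replace Radford's theorem by a statement about just two words, proved by exchanging their roles (Lemma 2). We need no shuffle algebra, no multiple shuffles and no formula for leading coefficients.

The proof invokes no outside result beyond elementary linear algebra. For the freeness of NCSym alone, the $p$-basis argument is just as short. The gain is in the other three assertions and in proving all four together.

Several ingredients are classical. Leading-term proofs of freeness are standard (see [PR], [P]). The statement of Lemma 2 follows from the Chen–Fox–Lyndon factorization [CFL] and Radford's triangularity theorem [Ra]; see [Re, §6.1] and [GR, Ch. 6]. Our proof of it uses the folklore greedy rule that a greatest merge of two strings can be formed by always drawing from the larger one. We justify that rule by the reflection trick from the ballot problem.

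## 3. Proof of (A)

**Lemma 1.** *Let $t$ have size $n$, let $S\subseteq[n]$ be any subset, and put $x=t|_S$ and $y=t|_{S^c}$. Then $\lambda(t)\le\lambda(x)+\lambda(y)$. If equality holds, then $S$ is a union of segments of $t$, and the word $t$ is a shuffle of the words $x$ and $y$.*

*Proof.* Regard the segments of $x$ and $y$ as subsets of $S$ and $S^c$. Together they partition $[n]$ into $\lambda(x)+\lambda(y)$ parts. If $[c]$ is open in $t$, then $[c]\cap S$ is open in the restriction to $S$, and so gives a cut of $x$. Hence a cut of $t$ never separates two elements of one segment of $x$. The same holds for $y$.

Our partition therefore refines the partition of $[n]$ into the $\lambda(t)$ segments of $t$. This gives the inequality. In case of equality the two partitions coincide, which gives the rest. ∎

Each sum in (1) contains the pair $(t,S)=(xy,[k])$. Consider any pair in the sum for which $t$ is not shorter than $xy$. By Lemma 1, $S$ is a union of segments of $t$.

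For $m$ and $M$ we have $S=[k]$ by definition. For $W$ we also have $S=[k]$, because an open set of a composition that contains a segment contains all earlier segments. In all three cases $[k]$ is a union of segments, so $k$ is a cut and $t=xy$. Thus, for $e=m$, $M$ or $W$,

$$
e_xe_y=e_{xy}+(\text{terms indexed by shorter words}). \tag{2}
$$

By (2) and induction on length, the $e_a$ with $a$ an atom generate the algebra. The monomials $e_{a_1}\cdots e_{a_r}$ of degree $n$ are indexed by the objects $a_1\cdots a_r$ of size $n$, just as the basis is. A spanning family of $N$ elements in a free $K$-module of rank $N$ is a basis. So these monomials form a basis, proving (A). ∎

## 4. Proof of (B)

In this section "suffix" means nonempty suffix.

**Lemma 2.** *If $y$ is the least suffix of the word $xy$, then every shuffle of $x$ and $y$ is at most $xy$.*

*Proof.* We use induction on the length of $x$. The case of empty $x$ is trivial, so let $x$ be nonempty.

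First, $x\ge y$. Indeed $xy>y$, so $x<y$ would force $y=xr$ with $r$ nonempty. Then $xy>xr$ gives $y>r$, contradicting the minimality of $y$. Hence either

- $y$ is a prefix of $x$, in which case we put $u=y$; or
- $x=ua\cdots$ and $y=ub\cdots$ for a word $u$ and letters $a>b$.

View a shuffle as a sequence of draws from the fronts of two piles $x$ and $y$. If the first draw is from $x$, delete that letter and apply induction. So let $t$ be a shuffle whose first draw is from $y$. It suffices to find a shuffle $t'\ge t$ whose first draw is from $x$.

Follow the draws of $t$, and stop after the first draw at which either

1. the two piles have supplied equally many letters, or
2. pile $y$ supplies the letter $b$ that follows $u$.

One of these must happen: if there is no such $b$, then $x$ is at least as long as $y$ and eventually catches up. Until we stop, pile $y$ is ahead. So every letter drawn, other than that $b$, comes from one of the two copies of $u$.

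Now make the same draws with the two piles exchanged. In case 1 we obtain the same letters and the same remaining piles, so we can finish with $t'=t$. In case 2 we obtain the same letters, except that the final $b$ becomes $a$. Any way of finishing then gives $t'>t$. ∎

**Generation.** Order set partitions by size, then by length, then lexicographically. Each has finitely many predecessors. Let $z$ be nonempty and not Lyndon, and write $z=xy$ with $y$ its least suffix. Both $x$ and $y$ have smaller size than $z$.

By Lemma 1, every term of $w_xw_y$ is indexed by a word shorter than $z$ or by a shuffle of $x$ and $y$. By Lemma 2,

$$
w_xw_y=N\,w_z+(\text{earlier terms}).
$$

The integer $N$ is positive because the pair $(xy,[k])$ occurs in (1). Dividing by $N$ and using induction, we see that the $w_z$ with $z$ Lyndon generate $\mathrm{NCSym}^*$.

**Independence.** The algebra is commutative, since the complement of an open set of a partition is open. So it is spanned by the monomials $w_{z_1}\cdots w_{z_r}$ with $z_1\ge\dots\ge z_r$ Lyndon.

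The word $z_1\cdots z_r$ determines the sequence $(z_1,\dots,z_r)$. Indeed, each of its suffixes begins with a suffix $s$ of some $z_i$, and $s\ge z_i\ge z_r$. So $z_r$ is its least suffix, and we may remove $z_r$ and repeat.

Hence the number of these monomials in degree $n$ is at most the number of set partitions of $[n]$. Since they span, they form a basis. This proves (B). ∎

## 5. Proof of (C)

Write $x\le t$ if the partition $x$ refines the partition $t$. For either kind of object, write $x\le_*t$ if $x$ is obtained by listing each block of $t$ increasingly and *chopping* it into consecutive runs. For compositions, the runs are kept in order. The elements used in [BZ] are

$$
p_x=\sum_{t\ge x}m_t,\qquad q_x=\sum_{t\ge_*x}m_t,\qquad Q_x=\sum_{t\ge_*x}M_t,\qquad V_{a_1\cdots a_r}=\sum_t W_t .
$$

The last sum is over the compositions $t$ whose sequence of blocks divides into $r$ consecutive groups that relabel to the atoms $a_1,\dots,a_r$.

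For an atom $a$, we have $V_a=W_a$ by definition. Each of $p_a,q_a,Q_a$ equals $m_a$ or $M_a$ plus terms obtained by merging blocks of $a$ (adjacent blocks, for compositions). Merging creates no new open sets, so these terms are indexed by atoms with fewer blocks.

Each family therefore arises from the free generators in (A) by a unitriangular linear substitution in each degree. So it also generates freely. ∎

This completes the proof of the theorem.

## 6. Remarks

**1. The two definitions of Lyndon word.** In [BZ] a word is Lyndon if it is smaller than all its proper rotations. Let $z=uv$ with $u,v$ nonempty. If $z<v$, then $z<vu$, so our definition implies theirs.

Conversely, suppose that $z$ is smaller than its proper rotations but $v<z$. Since $z<vu$, we must have $z=vr$ with $r<u$. The words $r$ and $u$ have equal length, so the rotation $rv$ is smaller than $uv=z$. This is a contradiction.

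**2. Characteristic.** Part (B) fails over every field of positive characteristic. If $a$ is the partition of $[1]$, then $w_a^{\,n}=n!\,w_{a^n}$, so $w_a$ is nilpotent.

**3. The product rules of [BZ].** We did not need these rules, but they too can be read from (1).

The product $q_xq_y$ is the sum of the $m_t$ for which $t|_{[k]}$ chops into $x$ and $t|_{[k]^c}$ chops into $y$. Any block can first be chopped between its elements $\le k$ and its elements $>k$. So the condition says exactly that $t$ chops into $xy$, and $q_xq_y=q_{xy}$. With refinement in place of chopping, we get $p_xp_y=p_{xy}$.

For compositions, the same condition says that $t$ chops into an interleaving $z$ of the blocks of $x$ with the shifted blocks of $y$. This $z$ is determined by $t$, so $Q_xQ_y=\sum_zQ_z$, summed over all such interleavings.

Finally, iterating (1) gives $V_{a_1\cdots a_r}=W_{a_1}\cdots W_{a_r}$, and hence $V_xV_y=V_{xy}$.
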